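\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}

\begin{document}

\title{A Calculus Proof of the Gaussian Convexity for\\
Logarithmic Moment Generating Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $g$ be a standard Gaussian vector and let $F$ be a convex function such that $F(g)$ has finite exponential moments. W.-K. Chen proved that $\lambda^{-1}\ln \e e^{\lambda F(g)}$ is a convex function of $\lambda\in\R$. The known proofs rely on stochastic optimal control or on Ehrhard's inequality. We give a short, self-contained proof from the heat equation and the first and second derivative tests at a minimum point. It makes no distinction between positive and negative $\lambda$.
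\end{abstract}

\section{Main Results}

Norms of Gaussian vectors, maxima of Gaussian processes, and free energies of spin glasses and directed polymers all depend convexly on the underlying Gaussian variables. Chen \cite{chen} discovered that this forces a convexity of their normalized logarithmic moment generating functions. His theorem has since been applied to the fluctuations of the Sherrington-Kirkpatrick model \cite{aronow,ychen,schertzer} and to the critical two-dimensional KPZ process \cite{berger}.

In this note we derive the theorem, under its original hypotheses, by elementary calculus. Throughout, $g$ denotes a standard Gaussian vector in $\R^n$ and $\|\cdot\|$ is the Euclidean norm.

\begin{theorem}[Chen {\cite[Theorem 1]{chen}}]\label{main}
Let $F:\R^n\to\R$ be a convex function such that $\e e^{\lambda F(g)}$ is finite for every $\lambda>0$. Set $\Phi(0)=\e F(g)$ and
\begin{align*}
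\Phi(\lambda)=\frac{1}{\lambda}\ln \e e^{\lambda F(g)},\quad \lambda\neq 0.
\end{align*}
Then $\Phi$ is convex on $\R$.
\end{theorem}

A convex function on $\R^n$ is continuous and has an affine minorant, so $\e e^{\lambda F(g)}$ is finite for negative $\lambda$ as well. Hence $\ln\e e^{\lambda F(g)}$ is smooth in $\lambda\in\R$, with value $0$ and derivative $\e F(g)$ at the origin. In particular, $\Phi$ is finite and continuous on $\R$.

The idea of our proof is as follows. For $\lambda\neq 0$, the number $\Phi(\lambda)$ is the value at $(t,x)=(1,0)$ of a solution to
\begin{align}\label{pde}
\partial_t u=\frac12\Delta u+\frac{\lambda}{2}\|\nabla u\|^2
\end{align}
with initial condition $F$. Take three such solutions $u,v,w$, with parameters $a,b,c$ satisfying $a+b=2c$, and minimize
\begin{align*}
u(t,x+y)+v(t,x-y)-2w(t,x)
\end{align*}
over $x$ and $y$. At a minimum point the three gradients coincide. Since \eqref{pde} is affine in $\lambda$, the nonlinear terms then cancel, whatever the signs of $a,b,c$. What remains is the heat equation, under which a minimum cannot decrease. A truncation of $F$ will guarantee that the minimum is attained. The complete argument is in Section~\ref{proofs}, which does not depend on the next two subsections.

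\subsection{Application: Lower Deviation Inequality}

We recall from \cite{chen} how Theorem \ref{main} is typically used. Let $F$ be as in the theorem and suppose that $\sigma^2:=\Var(F(g))>0$. A Taylor expansion gives $\Phi'(0)=\sigma^2/2$. As $\Phi$ lies above its tangent line at the origin,
\begin{align*}
\ln \e e^{\lambda (F(g)-\e F(g))}=\lambda\bigl(\Phi(\lambda)-\Phi(0)\bigr)\leq \frac{\lambda^2\sigma^2}{2},\quad\forall \lambda\leq 0.
\end{align*}
Markov's inequality with $\lambda=-t/\sigma$ then yields
\begin{align*}
\p\bigl(F(g)\leq \e F(g)-t\sigma\bigr)\leq e^{-t^2/2},\quad \forall t>0.
\end{align*}
This is Chen's form of an inequality that Paouris and Valettas \cite{pv} first obtained, with a smaller constant in the exponent, from Ehrhard's inequality. For such $F$, it too now has a calculus proof.

\subsection{Discussion}

We are aware of two earlier proofs of Theorem \ref{main}. The one in \cite{chen}, which is also followed in \cite{aronow}, expresses $\Phi(\lambda)$ as the value of a stochastic control problem by the Bou\'e-Dupuis formula \cite{boue}, as Auffinger and Chen \cite{auffinger} had done for the Parisi functional. That formula is derived from \eqref{pde} by It\^o calculus and by solving a stochastic differential equation for the optimal control. It is a supremum for $\lambda>0$ and an infimum for $\lambda<0$, and the two cases need different arguments. One then removes a Lipschitz assumption by a convex approximation. We keep equation \eqref{pde}, but need no stochastic calculus, no variational formula, and no separation of cases.

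The second proof is due to Fern\'andez-Unzueta, Melbourne, and Palafox-Castillo \cite{fmp}. By Ehrhard's inequality \cite{ehrhard}, the normal quantile of $\p(F(g)<s)$ is concave in $s$. They combine this with a count of the sign changes of exponential sums to compare $F(g)$ with a suitable normal variable. Their argument gives more, namely strict convexity unless $F(g)$ is Gaussian, and it is short once Ehrhard's inequality is granted. That inequality, however, is a substantial theorem. Borell's proof of it \cite{borell} already requires a maximum principle like the one below, applied to the normal quantile of a heat flow. We apply the maximum principle directly to the quantity of interest, so that neither Ehrhard's inequality nor the sign-change argument is needed.

The method of minimizing a two-point convexity defect is not ours. It is the concavity maximum principle of Korevaar \cite{korevaar}, and our use of it is modeled on Borell \cite{borell}; see also Barthe and Huet \cite{barthe}. Related comparisons between solutions of different parabolic problems appear in \cite{ils,is}. For even convex functions on the real line and positive parameters, convexity results of the present type go back to Panchenko \cite{panchenko}, and Chen \cite{chenpde} extended them by a maximum principle for the one-dimensional Parisi equation. The contribution of this note is the observation that the two-point argument allows $\lambda$ to be averaged along with the space variable, and that this gives all of Theorem \ref{main} after a simple truncation.

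\section{Proof of Theorem \ref{main}}\label{proofs}

The first lemma is the maximum principle. It involves two functions, one growing at infinity and one bounded, so that the relevant minimum exists.

\begin{lemma}\label{maxprinciple}
Let $f,h:\R^n\to\R$ be continuous functions such that $f(x)-\|x\|$ and $h(x)$ are bounded and
\begin{align}\label{initial}
f(x+y)+f(x-y)\geq 2h(x),\quad\forall x,y\in\R^n.
\end{align}
Then for any nonzero real numbers $a,b,c$ with $a+b=2c$,
\begin{align}\label{conclusion}
\frac1a\ln\e e^{af(g)}+\frac1b\ln\e e^{bf(g)}\geq \frac2c\ln\e e^{ch(g)}.
\end{align}
\end{lemma}

\begin{proof}
For $t\geq 0$ and $x\in\R^n$, set
\begin{align*}
u(t,x)=\frac1a\ln\e e^{af(x+\sqrt t g)},
\end{align*}
and define $v$ and $w$ in the same way with $(a,f)$ replaced by $(b,f)$ and $(c,h)$, respectively. For $t>0$, $e^{au}$ is the convolution of the heat kernel with $e^{af}$, a continuous function of at most exponential growth. By dominated convergence, $e^{au}$ is continuous on $[0,\infty)\times\R^n$, and for $t>0$ it is smooth and satisfies $\partial_te^{au}=\frac12\Delta e^{au}$. By the chain rule, $u$ solves \eqref{pde} with $\lambda=a$. The same holds for $v$ and $w$, with $\lambda=b$ and $\lambda=c$.

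Fix $\varepsilon>0$ and consider, on $[0,1]\times\R^n\times\R^n$, the continuous function
\begin{align*}
D(t,x,y)=u(t,x+y)+v(t,x-y)-2w(t,x)+\varepsilon t.
\end{align*}
For some constant $K$, we have $h\leq K$ and $f(x+\sqrt tg)\geq \|x\|-\|g\|-K$ whenever $t\leq 1$. Since $X\mapsto\lambda^{-1}\ln\e e^{\lambda X}$ is nondecreasing for either sign of $\lambda$, there is a constant $C$ such that $w\leq C$ and $u(t,x),v(t,x)\geq\|x\|-C$ for $t\leq 1$. Therefore
\begin{align*}
D(t,x,y)\geq\|x+y\|+\|x-y\|-4C,
\end{align*}
and $D$ attains its minimum at some point $(t_0,x_0,y_0)$.

Suppose that $t_0>0$. At the minimum point, we then have
\begin{align*}
\nabla_yD=0,\qquad\nabla_xD=0,\qquad\Delta_xD\geq 0,\qquad\partial_tD\leq 0,
\end{align*}
where the last condition allows for $t_0=1$. The first two conditions say that
\begin{align*}
\nabla u(t_0,x_0+y_0)=\nabla v(t_0,x_0-y_0)=\nabla w(t_0,x_0)=:p.
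\end{align*}
Consequently, \eqref{pde} gives, at the same point,
\begin{align*}
\partial_tD=\frac12\Delta_xD+\frac{a+b-2c}{2}\|p\|^2+\varepsilon=\frac12\Delta_xD+\varepsilon>0,
\end{align*}
a contradiction. Hence $t_0=0$, and by \eqref{initial},
\begin{align*}
u(1,0)+v(1,0)-2w(1,0)+\varepsilon=D(1,0,0)\geq D(0,x_0,y_0)\geq 0.
\end{align*}
Letting $\varepsilon\downarrow0$ proves \eqref{conclusion}.
\end{proof}

The second lemma produces such a pair of functions by truncating $F$.

\begin{lemma}\label{truncation}
Let $F:\R^n\to\R$ be convex and let $r>0$. Let $f_r(x)$ and $h_r(x)$ be the points closest to $F(x)$ in the intervals
\begin{align*}
\bigl[\|x\|-r,\|x\|+3r\bigr]\quad\mbox{and}\quad[-r,r],
\end{align*}
respectively. Then $f=f_r$ and $h=h_r$ satisfy the assumptions of Lemma \ref{maxprinciple}.
\end{lemma}

\begin{proof}
Continuity and the boundedness conditions are clear, so we check \eqref{initial}. Put $S=f_r(x+y)+f_r(x-y)$ and note that $f_r\geq -r$ everywhere. If $f_r<F$ at one of the points $x\pm y$, then $f_r\geq 3r$ at that point, and so $S\geq 2r\geq 2h_r(x)$. Otherwise, $S\geq F(x+y)+F(x-y)\geq 2F(x)$ by convexity, and so $S\geq 2\max(F(x),-r)\geq 2h_r(x)$.
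\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $a,b,c$ be nonzero with $a+b=2c$. By the two lemmas, \eqref{conclusion} holds for $f_r$ and $h_r$. Both functions converge pointwise to $F$ as $r\to\infty$. Moreover, $f_r(x)$ lies between $F(x)$ and $\|x\|$, while $h_r(x)$ lies between $F(x)$ and $0$. Thus, for every real $\lambda$, both $e^{\lambda f_r(g)}$ and $e^{\lambda h_r(g)}$ are bounded by the integrable random variable $e^{\lambda F(g)}+e^{\lambda\|g\|}+1$. Dominated convergence in \eqref{conclusion} gives
\begin{align*}
\Phi(a)+\Phi(b)\geq 2\Phi\Bigl(\frac{a+b}{2}\Bigr).
\end{align*}
By the continuity of $\Phi$, this extends to all $a,b\in\R$. A continuous midpoint convex function is convex, and the theorem follows.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{aronow}
P.~M. Aronow and P.~Lopatto.
Quantitative Parisi formulas and fluctuations in the Sherrington-Kirkpatrick model.
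arXiv:2609.09103, 2026.

\bibitem{auffinger}
A.~Auffinger and W.-K. Chen.
The Parisi formula has a unique minimizer.
{\em Comm. Math. Phys.}, 335:1429--1444, 2015.

\bibitem{barthe}
F.~Barthe and N.~Huet.
On Gaussian Brunn-Minkowski inequalities.
{\em Studia Math.}, 191:283--304, 2009.

\bibitem{berger}
Q.~Berger, F.~Caravenna, J.~Clark, A.~Dunlap, Y.~Gu, Z.~Liu, S.~Nakajima, R.~Sun, L.-C. Tsai, Z.~Xie, and N.~Zygouras.
The critical 2D KPZ process.
arXiv:2610.31614, 2026.

\bibitem{borell}
C.~Borell.
The Ehrhard inequality.
{\em C. R. Math. Acad. Sci. Paris}, 337:663--666, 2003.

\bibitem{boue}
M.~Bou\'e and P.~Dupuis.
A variational representation for certain functionals of Brownian motion.
{\em Ann. Probab.}, 26:1641--1659, 1998.

\bibitem{chenpde}
W.-K. Chen.
Partial results on the convexity of the Parisi functional with PDE approach.
arXiv:1308.6559, 2013.

\bibitem{chen}
W.-K. Chen.
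A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses.
arXiv:2311.08351, 2023.

\bibitem{ychen}
Y.~Chen.
Gaussian convexity principles for sharp moderate deviations of Gaussian maxima and critical SK free energy variance.
arXiv:2607.21392, 2026.

\bibitem{ehrhard}
A.~Ehrhard.
Sym\'etrisation dans l'espace de Gauss.
{\em Math. Scand.}, 53:281--301, 1983.

\bibitem{fmp}
M.~Fern\'andez-Unzueta, J.~Melbourne, and G.~Palafox-Castillo.
On convex functions of Gaussian variables.
arXiv:2510.06676, 2025.

\bibitem{ils}
K.~Ishige, Q.~Liu, and P.~Salani.
A parabolic PDE-based approach to Borell-Brascamp-Lieb inequality.
arXiv:2405.16721, 2024.

\bibitem{is}
K.~Ishige and P.~Salani.
Parabolic Minkowski convolutions of solutions to parabolic boundary value problems.
{\em Adv. Math.}, 287:640--673, 2016.

\bibitem{korevaar}
N.~J. Korevaar.
Convex solutions to nonlinear elliptic and parabolic boundary value problems.
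{\em Indiana Univ. Math. J.}, 32:603--614, 1983.

\bibitem{panchenko}
D.~Panchenko.
A question about the Parisi functional.
{\em Electron. Comm. Probab.}, 10:155--166, 2005.

\bibitem{pv}
G.~Paouris and P.~Valettas.
A Gaussian small deviation inequality for convex functions.
{\em Ann. Probab.}, 46:1441--1454, 2018.

\bibitem{schertzer}
A.~Schertzer.
The order of free energy fluctuations in the critical Sherrington-Kirkpatrick model revisited.
arXiv:2606.21360, 2026.

\end{thebibliography}
}

\end{document}
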